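\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\sth}{\ensuremath{\sin^2 2\theta_{13}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Sub-Percent Measurement of $\theta_{13}$\\ with a Mobile Reactor at Three Baselines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how a ship-borne reactor and a single large scintillator detector can determine \sth\ to well below one percent without a flux monitor, a model of the reactor spectrum, or a precise energy calibration. The reactor visits three baselines on a randomized schedule. In every energy bin, one combination of the three rates is independent of the flux and, to first order, of both the energy scale and the mass splitting. The random schedule removes the bias from any drift that is independent of the ship's position. We derive the statistical error and bounds on the remaining biases in closed form. For a 0.4~GW reactor and a 45~kt detector, with an arbitrary energy nonlinearity of 2\%, the precision is 1\% after 43~GW~kt~y and 0.58\% after 150~GW~kt~y. The best single-detector projection known to us needs the latter exposure to reach 1\%. Our statistical error is within a factor of two of a lower bound that holds for all kilometer-baseline reactor experiments.
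\end{abstract}

\section{Introduction}

Our knowledge of the electron row of the lepton mixing matrix now comes mostly from reactors. JUNO leads the determination of the solar parameters~\cite{juno26} and is expected to reach 0.5\% on $\sin^2\theta_{12}$~\cite{juno22}. For $\theta_{13}$, Daya Bay has finished with $\sth=0.0851\pm0.0024$~\cite{db}, and the global fit has an error of 2.4\%~\cite{nufit}. Tests of unitarity and of flavor sum rules would profit from a sub-percent value. Since the oscillation amplitude is below 0.1, this requires rate ratios at the level of a few $10^{-4}$, where a conventional near--far comparison is limited by the differences between its detectors~\cite{sugiyama}.

Several ways forward have been studied. Zhang and Cao~\cite{zc} find that one detector at 2~km reaches 1\% with 150~GW~kt~y, if the spectrum is supplied by the TAO experiment and the residual energy nonlinearity is 0.3\%. For two identical detectors whose energy scales and spectral responses agree to 0.1\%, they quote about 50~GW~kt~y. The SuperChooz project~\cite{superchooz} also aims at sub-percent precision, with a 10~kt detector at a power station. A symmetric layout of two reactors and two detectors cancels all normalizations~\cite{r2d2}.

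Nuclear vessels were proposed as neutrino sources in~\cite{detwiler}. Kopp, Lindner, Merle and Rolinec~\cite{klmr}, whose work is our starting point, placed a ship at two distances from a 45~kt detector and obtained a sensitivity of $\sth\lesssim0.004$ at 90\% confidence level. They assumed that the emission is the same at both positions, and described the energy calibration by one parameter. Recently, Hostert, Meighen-Berger and Pospelov~\cite{hmp} found that a movable 0.4~GW reactor above JUNO would give 2.5\% in three years, provided that a monitor tracks the emission across relocations.

In this work we add a third baseline to the ship scenario of~\cite{klmr}, visit each baseline on both sides of the detector, and randomize the timing. The flux and the energy scale can then be left free \emph{in every bin}, and neither the reactor nor the detector needs long-term stability. The general tools are old. Estimators orthogonal to nuisance parameters go back to Neyman~\cite{neyman}, and randomization to Fisher~\cite{fisher}. The cancellation of a phase error between several settings is familiar from composite pulses~\cite{wimperis}. Detectors have been run at several distances to cancel the flux~\cite{goesgen,danss}, and several locations were proposed for measuring $\theta_{13}$ and $\Delta m^2_{31}$ with a monochromatic source~\cite{mu}. What is new, to our knowledge, is the bin-by-bin removal of the energy calibration from a reactor measurement, the error bounds, and the resulting precision. We do not improve on the solar-parameter results of~\cite{klmr}, which are now the domain of JUNO.

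The paper is organized as follows. Section~2 fixes the oscillation framework. In Section~3 we describe the experiment and its uncertainties, derive the estimator and its errors, and evaluate them. In Section~4 we compare the result with a general lower bound and with earlier proposals, and we conclude in Section~5. All our numbers follow from the formulas given here; no simulation is involved.

\section{The oscillation framework}

With $A\equiv\sth$ and $\Delta_{kl}=\Delta m^2_{kl}L/4E$, the exact survival probability in vacuum is
\begin{equation}
P_{ee}=1-A\left(\cos^2\theta_{12}\sin^2\Delta_{31}+\sin^2\theta_{12}\sin^2\Delta_{32}\right)
-\cos^4\theta_{13}\sin^22\theta_{12}\sin^2\Delta_{21}.
\label{eq:exact}
\end{equation}
We read the bracket as an average of $\sin^2y$ over the two values $y=|\Delta_{31}|$ and $y=|\Delta_{32}|$. The mean splitting is $\Delta m^2_{ee}$~\cite{npz}. At our baselines and energies $\Delta_{21}\lesssim0.09$, so that $P_{ee}$ is the same average of
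\begin{equation}
P(y)=1-A\sin^2y-\rho\,y^2,\qquad
\rho=\cos^4\theta_{13}\sin^22\theta_{12}\left(\frac{\Delta m^2_{21}}{\Delta m^2_{ee}}\right)^2,
\label{eq:P}
\end{equation}
up to 0.3\% of the small solar term. From~\cite{nufit} we take the reference values
\begin{equation}
A_0=0.0876,\qquad \Delta m^2_{0}=2.491\cdot10^{-3}~\mathrm{eV}^2,\qquad \rho=7.23\cdot10^{-4}
\end{equation}
for $A$, $\Delta m^2_{ee}$ and $\rho$. The present error on $\rho$ is 2.5\%. We write $P_0$ for Eq.~\eqref{eq:P} with $A=A_0$.

For a narrow bin $i$ of reconstructed neutrino energy $E_i$ and a baseline $L_j$, the nominal phase is
\begin{equation}
x_{ij}=k_iL_j,\qquad k_i=\frac{\Delta m_0^2}{4E_i}=\frac{3.156~\mathrm{km}^{-1}}{E_i/\mathrm{MeV}} .
\end{equation}
A neutrino of true energy $E$ that falls into this bin has the phase
\begin{equation}
y=x_{ij}(1+\delta),\qquad 1+\delta=\frac{|\Delta m^2_{3l}|}{\Delta m_0^2}\,\frac{E_i}{E},\qquad l=1,2 .
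\label{eq:delta}
\end{equation}
The variable $\delta$ collects the resolution, the energy scale and its nonlinearity, the error on the mass splitting, and the difference between $\Delta m^2_{31}$ and $\Delta m^2_{32}$. It does not depend on the baseline.

Matter changes the amplitude by a factor $1-2v\cos2\theta_{13}$, with $v\simeq8\cdot10^{-5}E/\mathrm{MeV}$ in rock. This is a known correction below 0.1\%, which we take to be applied. The accompanying change of the phase is part of $\delta$.

\section{$\boldsymbol{\theta_{13}}$ measurement at three baselines}

As in~\cite{klmr}, the reactor keeps running while it is moved and can come close to the detector. This calls for a submerged setup or a navigable tunnel. The run plan has three elements:
\begin{itemize}
\item \emph{Three stations.} The reactor spends fractions $p_j$ of the data-taking time at the distances $L_j$, $j=0,1,2$.
\item \emph{Opposite berths.} Each station consists of two berths on opposite sides of the detector. They are used for equal times and with the same heading of the ship.
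\item \emph{Random timing.} The run is divided into cycles of about one day. In each cycle the ship makes the same closed tour of the six berths, but the point in the timetable at which it starts is drawn uniformly and independently. Data from transits, including those between cycles, are not used.
\end{itemize}
The exposure $\Phi$ is the product of thermal power, fiducial mass and time at the berths.

Our basic hypothesis is that the emission of the reactor, the response of the detector and the background do not depend on where the ship is or has been. A towed barge at a fixed power setting is the natural realization. The flux, the spectrum, the cross section and the efficiency are otherwise unknown functions of energy and time. The remaining assumptions are as follows:
\begin{itemize}
\item \emph{Phase error.} In each bin $\av{|\delta|^3}_i\le\eta^3$ with $\eta=3.5\%$, where $\av{\cdot}_i$ is the average over the unoscillated events of the whole run. The distribution of $\delta$ is otherwise arbitrary and may differ from bin to bin.
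\item \emph{Variations within a cycle.} The rate that would be seen from a fixed berth varies by at most $\epsilon=0.3\%$ rms within one cycle. This number enters only the variance. Changes from cycle to cycle need not be known.
\item \emph{Station factors.} The geometric factors $G_j\simeq L_j^{-2}$, including any position-dependent effect such as pile-up, have relative errors of at most $\gamma_0=10^{-4}$ and $\gamma_1=\gamma_2=2\cdot10^{-5}$.
\item \emph{Solar term.} It differs from $\rho y^2$ by at most $\zeta=3\%$.
\item \emph{Background.} The absolute errors of the time-averaged background, summed over the bins used, are at most 100 events per year. For comparison, the background of~\cite{klmr} is 2300 events per year. Most of these are geo-neutrinos, the majority of which fall below our energy window.
\end{itemize}

The first assumption is a mild one. A JUNO-like resolution of $3\%/\sqrt{E_{\rm vis}/\mathrm{MeV}}$ gives a Gaussian spread in $\delta$ of at most 1.6\% for $E\ge2.4$~MeV. The two mass splittings contribute $+0.9\%$ and $-2.1\%$ with weights 0.70 and 0.30. With an additional offset of $\pm2\%$ one has $\av{\delta^2}\simeq8.5\cdot10^{-4}$ and $\av{\delta^4}\lesssim2.0\cdot10^{-6}$, and $\av{|\delta|^3}^2\le\av{\delta^2}\av{\delta^4}$ shows that the condition is met. It therefore allows a miscalibration of 2\% with any energy dependence.

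\subsection{Analytical results}

We first show that all three stations see the same effective source and detector. We then construct the estimator, and finally bound its errors.

\paragraph{Time dependence.}
Let $\lambda(t)$ be the rate that a given bin would record if the ship were at a given berth at time $t$. By our hypothesis it does not depend on the schedule. Let $\chi(t)$ be one if the ship is actually there, and zero otherwise. For a fixed schedule, the count is Poisson distributed with mean $\Lambda=\int\chi\lambda\,dt$, where the integral runs over all cycles. Since the starting point is uniform, $\mathrm{E}[\chi(t)]$ equals the berth's share $q$ of the cycle at \emph{every} $t$. Hence
\begin{equation}
\mathrm{E}[\Lambda]=q\int\lambda(t)\,dt
\label{eq:mean}
\end{equation}
for any function $\lambda$. Fuel burn-up, refueling, non-equilibrium emission, detector aging and daily periodicities thus enter all berths through the same time average.

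To find the variance, write $\lambda=\lambda_m[1+e_m(t)]$ in cycle $m$, where $e_m$ has zero mean and an rms of at most $\epsilon$. The cycle contributes $\Lambda_m(1+\bar e_m)$ to $\Lambda$. Here $\Lambda_m$ is not random, and $\bar e_m$ is the mean of $e_m$ over a randomly shifted cyclic window. The square of a mean is at most the mean of the square, so $\mathrm{E}[\bar e_m^2]\le\epsilon^2$. The cycles are independent, and therefore
\begin{equation}
\mathrm{Var}\,\Lambda\le\epsilon^2\sum_m\Lambda_m^2\le\frac{\epsilon^2}{M}\,\mathrm{E}[\Lambda]^2 ,
\label{eq:varL}
\end{equation}
if no cycle carries more than a fraction $1/M$ of the expected events. For cycles of similar exposure, $M$ is essentially their number.

\paragraph{Geometry.}
Let $\mathbf u$ be the deviation of a neutrino's flight vector from the nominal one, $\pm\mathbf L$. Its distribution is the same at the two berths, so all odd orders in $\mathbf u$ cancel in their sum. In particular,
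\begin{equation}
G=\frac12\left\langle\frac1{|\mathbf L+\mathbf u|^2}+\frac1{|\mathbf L-\mathbf u|^2}\right\rangle
=\frac1{L^2}\left[1+\frac{\av{4u_\parallel^2-u^2}}{L^2}+O\!\left(\frac{u^4}{L^4}\right)\right].
\end{equation}
To first order, the barycenters of the core and of the target drop out, and only the separation of the two berths has to be surveyed.

For $L=200$~m, an error of 1~cm on this separation changes $G$ by $5\cdot10^{-5}$. An unknown offset of 30~cm changes it by at most $7\cdot10^{-6}$. For a spherical 45~kt target, of radius $a=23$~m, the second-order term is $a^2/5L^2=0.26\%$, and a 1\% error on it gives $2.6\cdot10^{-5}$. This motivates our value of $\gamma_0$, and leaves about $2\cdot10^{-5}$ for the error of the pile-up correction. The spread of path lengths also shifts $P$ by $\frac15Ak^2a^2(x^{-1}\sin2x-\cos2x)$. This moves the result by less than 0.1\%, and we take it to be subtracted.

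The expected counts in bin $i$ at station $j$ are therefore
\begin{equation}
\mathrm{E}[N_{ij}]=p_j\left[G_j\,\nu_i\,\big\langle P\big(x_{ij}(1+\delta)\big)\big\rangle_i+B_i\right].
\label{eq:model}
\end{equation}
Here $\nu_i$ is the unknown number of unoscillated events that the full exposure would give at unit distance, and $B_i$ is the background. Neither $\nu_i$ nor the distribution of $\delta$ depends on $j$.

\paragraph{The estimator.}
In each bin we choose three weights $c_{ij}$ such that
\begin{equation}
\sum_jc_{ij}P_0(x_{ij})=0,\qquad
\sum_jc_{ij}\,x_{ij}P_0'(x_{ij})=0,\qquad
\sum_jc_{ij}\sin^2x_{ij}=1 .
\label{eq:cond}
\end{equation}
The first condition removes the flux and the second removes the phase error. Dropping the index $i$, the solution is
\begin{equation}
\mathbf c=\frac{\mathbf P\times\mathbf g}{(\mathbf P\times\mathbf g)\cdot\mathbf s},
\label{eq:c}
\end{equation}
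where the vectors $\mathbf P$, $\mathbf s$ and $\mathbf g$ have the components $P_0(x_j)$, $\sin^2x_j$ and $x_j\sin2x_j+2\rho x_j^2/A_0$. With
\begin{equation}
R_{ij}=\frac{N_{ij}/p_j-B_i}{G_j},\qquad
v_i=\sum_j\frac{c_{ij}^2L_j^2P_0(x_{ij})}{p_j},
\label{eq:Rv}
\end{equation}
our estimator is
\begin{equation}
\hat A=A_0-\frac1Z\sum_i\frac1{v_i}\sum_jc_{ij}R_{ij},\qquad
Z=\sum_i\frac{R_{i0}}{v_iP_0(x_{i0})}.
\label{eq:est}
\end{equation}
It contains no model of the spectrum.

We assume $|A-A_0|\le0.05A$, which can be ensured by iterating once. At the near station $x_{i0}^2<0.07$ and there are millions of events, so $Z$ equals $Z_0=\sum_i\nu_i/v_i$ to about $10^{-3}$. Since $Z$ only rescales the small difference $\hat A-A_0$, we may replace it by $Z_0$ at a cost of $5\cdot10^{-5}A$. In the following, a bar denotes the average over bins with the weights $W_i=\nu_i/(v_iZ_0)$.

\paragraph{Bias from the phase error.}
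Define $Q(\delta)=\sum_jc_jP_0(x_j(1+\delta))$, $F(\delta)=\sum_jc_j\sin^2(x_j(1+\delta))$ and $X=\sum_jc_jx_j^2$. The conditions~\eqref{eq:cond} state that $Q(0)=Q'(0)=0$ and $F(0)=1$. Subtracting $Q(0)$ from $Q(\delta)$ gives $Q=-A_0(F-1)-\rho X(2\delta+\delta^2)$. Together with $P=P_0-(A-A_0)\sin^2y$, this yields the exact relation
\begin{equation}
A_0-\sum_jc_jP\big(x_j(1+\delta)\big)
=A\left[1-\frac{Q(\delta)}{A_0}\right]-(A-A_0)\frac{\rho X}{A_0}(2\delta+\delta^2).
\label{eq:identity}
\end{equation}
For our stations $X\lesssim3.3$, so the average of the last term is at most about $10^{-4}A$. Since $|P_0'''|\le4A_0$, Taylor's theorem gives, for all real $\delta$,
\begin{equation}
\left|\frac{Q(\delta)}{A_0}+\kappa\delta^2\right|\le K|\delta|^3,\qquad
\kappa=\sum_jc_jx_j^2\Big(\cos2x_j+\frac{\rho}{A_0}\Big),\qquad
K=\frac23\sum_j|c_j|x_j^3 .
\end{equation}
We now average Eq.~\eqref{eq:identity} over $\delta$ and over the bins. We have $0\le\av{\delta^2}_i\le\eta^2$, and $\kappa_i$ is negative in our energy window. Apart from the two small terms just mentioned, it follows that
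\begin{equation}
\left|\frac{\mathrm{E}[\hat A]}{A}-1+\frac12\overline{|\kappa|}\,\eta^2\right|
\le\frac12\overline{|\kappa|}\,\eta^2+\overline K\,\eta^3 .
\label{eq:bias}
\end{equation}
The shift on the left is known and is corrected for. What remains is of second order in $\eta$, for every spectrum and every form of the nonlinearity.

The mechanism is simplest for $\rho=0$ and stations at $0$, $L$ and $2L$. Let $s=\sin^2kL$ be the nominal value and $z=\sin^2[kL(1+\delta)]$ the true one. Then $c_1=(2s-1)/s^2$ and $c_2=1/4s^2$, and
\begin{equation}
F=c_1z+4c_2z(1-z)=1-\left(1-\frac zs\right)^2 .
\end{equation}
With only two stations one has instead $F=z/s\simeq1+2x\cot x\cdot\delta$. At the statistically best phase, where $\tan x=2x$, a phase error of 2\% in a bin then shifts the amplitude inferred from it by 2\%. A spectral fit can remove a common rescaling of all bins, but not an arbitrary function of energy.

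\paragraph{Variance.}
The variance of $\hat A$ is the sum of a Poisson part and a part due to the schedule. The background is of order $10^{-3}$ of the signal even at the far station, so the Poisson variance of $R_{ij}$ is $\nu_iL_j^2P_0(x_{ij})/p_j$. This gives
\begin{equation}
\sigma_{\rm stat}^2=\frac1{Z_0^2}\sum_i\frac{\nu_iv_i}{v_i^2}=\Big(\sum_i\frac{\nu_i}{v_i}\Big)^{-1}.
\label{eq:stat}
\end{equation}
The first two conditions in Eq.~\eqref{eq:cond} fix the weights in each bin up to a factor, and the bins are combined with inverse variances. Equation~\eqref{eq:stat} is thus also the error of a linearized $\chi^2$ fit with a free normalization and a free energy scale in every bin, without pull terms.

For the schedule we use Eq.~\eqref{eq:varL}. The standard deviation of a sum is at most the sum of the standard deviations, so that for any correlation between bins and berths
\begin{equation}
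\sigma_{\rm sched}\le\frac{\epsilon}{\sqrt M}\sum_j\overline{|c_j|}.
\label{eq:sched}
\end{equation}
This term decreases with the running time and does not set a floor.

\paragraph{Other biases.}
The estimator is linear in the $R_{ij}$. Errors in the station factors, the solar term and the background displace $R_{ij}$ by at most $\gamma_j\nu_i$, by at most $\zeta\rho x_{ij}^2(1+\eta)^2\nu_i$, and by $L_j^2\Delta B_i$, respectively. The resulting shifts of $\hat A$ obey
\begin{equation}
\Delta_{\rm geo}\le\sum_j\gamma_j\overline{|c_j|},\qquad
\Delta_{\rm sol}\le\zeta\rho(1+\eta)^2\,\overline Y,\qquad
\Delta_{\rm bkg}\le\frac{\max_ih_i}{Z_0}\sum_i|\Delta B_i|,
\label{eq:other}
\end{equation}
where $Y_i=\sum_j|c_{ij}|x_{ij}^2$ and $h_i=|\sum_jc_{ij}L_j^2|/v_i$.

\subsection{Numerical results}

We choose
\begin{equation}
(L_0,L_1,L_2)=(0.2,\,1.2,\,2.2)~\mathrm{km},\qquad (p_0,p_1,p_2)=(0.10,\,0.45,\,0.45),
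\end{equation}
and use reconstructed energies from 2.4 to 5.4~MeV. The lower cut avoids a zero of the denominator in Eq.~\eqref{eq:c} near 2.2~MeV, and events above the upper cut carry little weight. We combine the 45~kt fiducial mass of~\cite{klmr} with the 0.4~GW benchmark reactor of~\cite{hmp}, which gives 18~GW~kt~y per year of data.

A spectrum is needed only to forecast the errors. We write $\nu_i=n_0\Phi f_i$. The fractions $f_i$ follow from the $^{235}$U flux $\propto\exp(-0.160E-0.091E^2)$~\cite{ve}, with $E$ in MeV, and a cross section $\propto E_ep_e$ with $E_e=E-1.293$~MeV. They are normalized between threshold and 9~MeV. A yield of $6.1\cdot10^{-43}$~cm$^2$ per fission~\cite{dbyield}, 202~MeV per fission, 12\% hydrogen by mass and an efficiency of 88\% inside the fiducial volume give
\begin{equation}
n_0=3.0\cdot10^5~\mathrm{km^2/(GW\,kt\,y)}.
\end{equation}

\begin{table}[t]
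\centering\small
\begin{tabular}{ccrrrrcrccc}\hline
$E$ & $f$ & $c_0$ & $c_1$ & $c_2$ & $v$ & $W$ & $\kappa$ & $K$ & $Y$ & $h$\\ \hline
2.5 & 0.0343 & $-1.025$ & 1.060 & 0.054 & 3.73 & 0.078 & $-2.14$ & 3.2 & 2.92 & 0.47\\
2.8 & 0.0915 & $-1.151$ & 1.023 & 0.218 & 4.09 & 0.190 & $-1.40$ & 3.9 & 3.27 & 0.61\\
3.2 & 0.1131 & $-1.204$ & 0.933 & 0.361 & 4.47 & 0.215 & $-1.57$ & 3.5 & 3.05 & 0.68\\
3.6 & 0.1227 & $-1.199$ & 0.763 & 0.525 & 5.05 & 0.207 & $-1.92$ & 3.1 & 2.84 & 0.71\\
4.0 & 0.1210 & $-1.120$ & 0.474 & 0.736 & 6.49 & 0.159 & $-2.24$ & 2.8 & 2.67 & 0.65\\
4.4 & 0.1106 & $-0.940$ & 0.023 & 1.006 & 10.27 & 0.092 & $-2.51$ & 2.6 & 2.54 & 0.47\\
4.8 & 0.0949 & $-0.628$ & $-0.632$ & 1.350 & 19.26 & 0.042 & $-2.73$ & 2.9 & 3.23 & 0.29\\
5.2 & 0.0769 & $-0.152$ & $-1.540$ & 1.781 & 38.56 & 0.017 & $-2.91$ & 3.2 & 4.00 & 0.17\\ \hline
\end{tabular}
\caption{Weights and error coefficients, with $E$ in MeV and $v$ in km$^2$. The rows are midpoint-rule nodes for the sums over narrow bins. The first represents an interval of 0.2~MeV and the others intervals of 0.4~MeV.}
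\label{tab:w}
\end{table}

Table~\ref{tab:w} lists the coefficients. Summing its rows, we find $\sum_if_i/v_i=0.1176$~km$^{-2}$ and
\begin{equation}
\overline{|c_j|}=(1.10,\,0.77,\,0.53),\qquad
\overline{|\kappa|}=1.92,\qquad \overline K=3.3,\qquad \overline Y=2.95 .
\end{equation}
With $\Phi$ in GW~kt~y, Eq.~\eqref{eq:stat} gives $\sigma_{\rm stat}/A=6.08\%/\sqrt\Phi$. Equation~\eqref{eq:sched} gives $\sigma_{\rm sched}/A\le8.2\%/\sqrt M$, which is $1.82\%/\sqrt\Phi$ for one cycle per day of data.

\begin{table}[t]
\centering
\begin{tabular}{llr}\hline
Source & Assumption & Bound on $|\Delta A|/A$\\ \hline
Energy response and $\Delta m^2$ & $\eta=3.5\%$ & 0.13\%\\
Station factors & $\gamma_0=10^{-4}$, $\gamma_{1,2}=2\cdot10^{-5}$ & 0.16\%\\
Solar term & $\zeta=3\%$ & 0.08\%\\
Background & 100 events per year & 0.13\%\\
Small terms & see caption & 0.03\%\\ \hline
Sum in quadrature & & 0.26\%\\
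Linear sum & & 0.53\%\\ \hline
\end{tabular}
\caption{Bounds on the bias from Eqs.~\eqref{eq:bias} and~\eqref{eq:other}. The small terms are those proportional to $A-A_0$, and 10\% of the matter and path-length corrections. The flux, the spectrum, the efficiency and their drifts do not contribute.}
\label{tab:sys}
\end{table}

The biases are collected in Table~\ref{tab:sys}. If each bound is counted as an independent $1\sigma$ error, the total precision is
\begin{equation}
\boxed{\;\frac{\sigma(\sth)}{\sth}=
\sqrt{\frac{(6.35\%)^2}{\Phi/(\mathrm{GW\,kt\,y})}+(0.26\%)^2}\;}
\label{eq:main}
\end{equation}
It reaches 1\% at 43~GW~kt~y, or 2.4 years of data. It is 0.58\% at 150~GW~kt~y and 0.54\% after ten years. Even if all biases take their largest values with the same sign, the rms error at 150~GW~kt~y is 0.74\%.

The most demanding input is the near station factor, where each additional $10^{-4}$ raises the bound by 0.13\%. The resolution is less critical. For the value $9.1\%/\sqrt{E_{\rm vis}/\mathrm{MeV}}$ used in~\cite{klmr}, one has $\eta\simeq6.3\%$, and the first entry of Table~\ref{tab:sys} becomes 0.46\% without any unfolding.

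\section{Comparison with other reactor experiments}

\subsection{Analytical bound}

We can also bound what any other layout could gain. Consider any set of reactors and detectors, fixed or mobile, at distances up to 3~km. Let $\Phi$ be the exposure summed over all reactor--detector pairs. Suppose that everything except $A$ is known, that there is no background, and that the origin and true energy of each event are observed. These suppositions can only increase the Fisher information on $A$.

An exposure $d\Phi$ at distance $L$ then contributes
\begin{equation}
dI=\frac{n_0\,d\Phi}{L^2}\sum_if_i\frac{(\partial P_{ee}/\partial A)^2}{P_{ee}},
\end{equation}
where the sum now covers the whole spectrum. At these distances $P_{ee}\ge0.89$. Moreover $\sin^4y\le0.526\,y^2$, the ratio being largest at $\tan y=2y$. At fixed solar term this gives $(\partial P_{ee}/\partial A)^2\le0.526\,k_i^2L^2$, so the baseline drops out. Our spectrum has $\sum_if_ik_i^2=0.733$~km$^{-2}$, and hence $I\le0.434~\mathrm{km}^{-2}\,n_0\Phi$. By the Cram\'er--Rao inequality, every unbiased measurement has
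\begin{equation}
\frac{\sigma(A)}{A}\ge\frac{3.16\%}{\sqrt{\Phi/(\mathrm{GW\,kt\,y})}} .
\end{equation}
Our statistical error is 1.92 times this value. This factor is the most that can be gained in statistical precision from perfect knowledge of the flux and the energy response together with a free choice of baselines.

\subsection{Numerical comparison}

\begin{table}[t]
\centering
\begin{tabular}{lrcc}\hline
Earlier proposal & $\Phi$ [GW kt y] & Published & This work\\ \hline
Ship at two baselines~\cite{klmr} & 13.5 & $\sigma(A)\simeq0.0024$ & 0.0016\\
Surface reactor and monitor~\cite{hmp} & 24 & 2.5\% & 1.3\%\\
Identical near and far detectors~\cite{zc} & 50 & $\simeq1\%$ & 0.93\%\\
Single detector and TAO spectrum~\cite{zc} & 150 & $\simeq1\%$ & 0.58\%\\ \hline
\end{tabular}
\caption{Projected $1\sigma$ errors at equal exposure. Ref.~\cite{zc} quotes relative errors on $\sin^2\theta_{13}$, which are 1.02 times those on \sth.}
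\label{tab:cmp}
\end{table}

Table~\ref{tab:cmp} compares our result with the earlier projections. In the first row we have converted the 90\% limit of 0.004 into a standard deviation. Without the bin-to-bin error assumed in~\cite{klmr}, the published value would be 0.0018. Our entry uses the 0.1~GW reactor and the resolution of that paper, which raise the background and response terms to 0.52\% and 0.46\%. Part of the gain comes from the time allocation, since the near position receives less than 1\% of the time in~\cite{klmr}.

The other rows follow from Eq.~\eqref{eq:main}. The event rates of~\cite{hmp} correspond to $n_0\simeq2.4\cdot10^5$ in our units, for which our entry would be about 1.5\%. That study respects the constraints of the JUNO site, where a 0.4~GW reactor cannot come closer than 0.7~km. Our advantage over it is due largely to the closer near station, and could not be had at that site.

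At 50~GW~kt~y our precision is similar to that quoted for two identical detectors. However, the exposure in~\cite{zc} counts only the far target, and the two energy scales must agree to 0.1\%. Our design needs one detector and tolerates 2\%. Compared with the single-detector design, it reaches 1\% with less than a third of the exposure and without an external spectrum.

\section{Conclusions}

We have studied a mobile reactor that visits three baselines around one large detector. A fixed combination of the three rates in each energy bin eliminates the flux and reduces all errors of the energy response and the mass splitting to second order. Random timing turns drifts of the reactor and the detector into a variance that falls with the number of cycles, and opposite berths remove position offsets at first order. Under the assumptions of Section~3, the remaining biases amount to 0.26\% in quadrature and 0.53\% if added linearly. The precision on \sth\ is 1\% at 43~GW~kt~y and 0.58\% at 150~GW~kt~y, about four times better than the present global fit.

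These are projections for a facility that does not exist. They require a running reactor that can approach a well-shielded detector to 200~m, a survey at the centimeter level, and control of position-dependent effects at $10^{-4}$. We have not studied the engineering or the cosmogenic background of a particular site. Equations~\eqref{eq:bias} and~\eqref{eq:stat}--\eqref{eq:other} give the precision for other values of these inputs.

\end{document}
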